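\documentclass[aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,mathtools}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Elliptic solid-on-solid model with domain walls:\\ smaller determinants and a bound on their size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write the domain-wall partition function of the elliptic solid-on-solid model on an $L\times L$ lattice
as a product of theta functions times one determinant of dimension at most $L(L-1)/2+1$.
All entries outside the first row are factorized, and no second determinant appears in the denominator.
Allowing such a denominator and longer entries, we reach dimension $L$. We prove that quadratic dimension is
unavoidable when the entries have bounded degree in the vacuum eigenvalues. We also reduce Rosengren's
formula to $\lceil L/2\rceil$ determinants of Izergin type and show that this number is minimal.
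\end{abstract}

\maketitle

\section{Introduction}

An exactly solvable lattice model is most useful when its sum over configurations collapses to a determinant.
The standard example is the six-vertex model with the domain-wall boundaries of Korepin \cite{Kor}. On an
$L\times L$ lattice its partition function is Izergin's $L\times L$ determinant \cite{Ize}, a formula that gave access both to the
enumeration of alternating sign matrices \cite{Kup} and to the free energy \cite{KZ}.

Baxter's elliptic solid-on-solid (\textsc{sos}) model \cite{Bax} admits the same boundaries, but its weights depend
on the local height and this spoils Izergin's formula. The partition function is known as a sum over
permutations \cite{PRS,Ros} and as a multiple integral \cite{G13}. Rosengren \cite{Ros} wrote it as a sum of $2^L$
Frobenius determinants, and he found shorter sums when the anisotropy corresponds to a root of unity \cite{Ros,Ros16}.

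A formula with no sum was found by Galleas \cite{G16} and extended to continuous families in \cite{G16b}.
It involves the quotient $\det\Omega/\det\Omega_{red}$ for two matrices of dimension $L(L+3)/2$, and the denominator is not evaluated.
In \cite{G18} the same author obtained quotients of $L\times L$ determinants in which every entry is itself a determinant of dimension
$L(L+1)/2+1$. These are the closest results known to us. They leave open whether the denominator can be removed
and how far the dimension can be lowered.

This letter addresses both questions. Our main formula \eqref{Z} contains one determinant and a fully factorized prefactor, and its
matrix is smaller than that of \cite{G16} for every $L$. Formula \eqref{ZL} keeps a denominator and
has dimension $L$, with no nested determinants. The bound \eqref{LB} then shows that the quadratic growth of the dimension in \eqref{Z} is
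optimal within a class of matrices which also contains that of \cite{G16}. Finally, formula \eqref{ZS} replaces the $2^L$ terms of
\cite{Ros} by the smallest possible number, $\lceil L/2\rceil$.

\section{The model}

Fix a nome $0<p<1$ and let $[x]\coloneqq\sum_{n\geq0}(-1)^n p^{n(n+1)}\sinh((2n+1)x)$ be the odd Jacobi theta function.
Its normalization plays no role below. A configuration assigns heights $h_{i,j}\in\tau+\gamma\mathbb Z$ to the sites
$1\le i,j\le L+1$, with adjacent heights differing by $\pm\gamma$. The domain-wall conditions are
$h_{1,j}=h_{j,1}=\tau+j\gamma$ and $h_{L+1,j}=h_{j,L+1}=\tau+(L+2-j)\gamma$, and the partition function is
\begin{equation}\label{PF}
Z\coloneqq\sum_{\{h_{i,j}\}}\prod_{i,j=1}^L w_{ij}\begin{pmatrix}h_{i,j}&h_{i,j+1}\\h_{i+1,j}&h_{i+1,j+1}\end{pmatrix}.
\end{equation}
With $x=x_i-\mu_j$ the weights are
\begin{equation}
w_{ij}\begin{pmatrix}h&h\pm\gamma\\h\pm\gamma&h\pm2\gamma\end{pmatrix}=[x+\gamma],\quad
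w_{ij}\begin{pmatrix}h&h\pm\gamma\\h\mp\gamma&h\end{pmatrix}=\frac{[x][h\pm\gamma]}{[h]},\quad
w_{ij}\begin{pmatrix}h&h\pm\gamma\\h\pm\gamma&h\end{pmatrix}=\frac{[\gamma][h\mp x]}{[h]}.
\end{equation}
These are the weights of \cite{Ros} multiplied by $[\gamma]$. The corner height $\tau+\gamma$ is chosen so that $\tau$ has the same meaning
as in the determinant formula of \cite{G16}. All parameters are generic unless stated otherwise. We use the abbreviations
\begin{equation}
\begin{gathered}
d(z)\coloneqq\prod_{j=1}^L[z-\mu_j],\qquad a(z)\coloneqq d(z+\gamma),\qquad \Pi(z)\coloneqq\prod_{j=1}^L[z-x_j],\\
\sigma\coloneqq\sum_{j=1}^L(x_j-\mu_j),\qquad \theta\coloneqq\tau+(L+1)\gamma,\qquad
f(x)\coloneqq\frac{[x+\gamma]}{[x]},\qquad \phi_u(x)\coloneqq\frac{[x+u]}{[u][x]},
\end{gathered}
\end{equation}
and we call $a$ and $d$ the vacuum eigenvalues.

Two classical facts will be needed; see \cite[Sec.~2]{Ros} for background. The first is Frobenius' determinant \cite{Fro},
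\begin{equation}\label{Frob}
\det_{1\le i,j\le n}\phi_u(y_i-z_j)=\frac{[u+\sum_i(y_i-z_i)]}{[u]}\,
\frac{\prod_{i<j}[y_i-y_j][z_j-z_i]}{\prod_{i,j}[y_i-z_j]}.
\end{equation}
The second concerns theta functions of order $n$ and norm $t$, that is, the functions $C\prod_{j=1}^n[z-t_j]$ with $\sum_jt_j=t$.
They form a vector space. An element $T$ of this space is determined by its values at $n$ points $z_j$, distinct modulo periods, provided that
$u\coloneqq\sum_jz_j-t$ satisfies $[u]\neq0$. Comparing values at these points gives
\begin{equation}\label{Int}
T(z)=\prod_{j=1}^n[z-z_j]\;\sum_{l=1}^n\phi_u(z-z_l)\frac{T(z_l)}{\prod_{j\ne l}[z_l-z_j]}.
\end{equation}

The only result about the model that we import is \cite[Theorem 5.1]{Ros}. It states that, for a free parameter $\kappa$ with $[\kappa]\ne0$,
\begin{equation}\label{Ros}
Z=\frac{[\theta][\kappa]}{[\sigma+\kappa+\theta]}\frac{\prod_i a(x_i)d(x_i)}{\prod_{i<j}[x_i-x_j][\mu_j-\mu_i]}
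\sum_{\epsilon\in\{0,1\}^L}(-1)^{|\epsilon|}\,b_{|\epsilon|}\det_{1\le i,j\le L}\phi_\kappa(x_i-\mu_j+\epsilon_i\gamma),
\end{equation}
where $|\epsilon|\coloneqq\sum_i\epsilon_i$ and $b_k\coloneqq\phi_\kappa(\theta-k\gamma)$. Evaluating the determinants by \eqref{Frob}, as is also done
in \cite{Ros}, one finds
\begin{equation}\label{ZH}
Z=\sum_{k=0}^Lc_kH_k,\qquad c_k\coloneqq(-1)^k\,b_k\frac{[\theta][\sigma+\kappa+k\gamma]}{[\sigma+\kappa+\theta]},
\end{equation}
with
\begin{equation}\label{H}
H_k\coloneqq\sum_{\substack{S\subseteq\{1,\dots,L\}\\|S|=k}}\ \prod_{i\in S,\,j\notin S}f(x_i-x_j)\prod_{i\in S}d(x_i)\prod_{j\notin S}a(x_j).
\end{equation}
The sums $H_k$ have the form of the classical Hamiltonians of Ruijsenaars \cite{Rui}.

\section{Functional relations}\label{FR}

We now look for a small linear system that generates all the $H_k$. Introduce an auxiliary spectral parameter $x_0$ and put
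\begin{equation}
\alpha_j\coloneqq\frac{a(x_j)}{[x_0-x_j-\gamma]},\qquad \beta_j\coloneqq\frac{d(x_j)}{[x_0-x_j]}.
\end{equation}
The corresponding diagonal matrices are denoted by $\alpha$ and $\beta$. For $0\le k\le L$ the function
\begin{equation}\label{T}
T_k(z)\coloneqq\sum_{|S|=k}\ \prod_{i\in S,\,j\notin S}f(x_i-x_j)\prod_{i\in S}\beta_i[z-x_i]\prod_{j\notin S}\alpha_j[z-x_j-\gamma]
\end{equation}
is a theta function of order $L$ and norm $\sum_jx_j+(L-k)\gamma$, and $T_k(x_0)=H_k$. Our unknowns will be the vectors
$g_0,\dots,g_{L-1}\in\C^L$ with components
\begin{equation}
g_{k,l}\coloneqq\sum_{\substack{S\sqcup R=\{1,\dots,L\}\setminus\{l\}\\|S|=k}}\ \prod_{i\in S,\,j\in R}f(x_i-x_j)\prod_{i\in S}\beta_i\prod_{j\in R}\alpha_j .
\end{equation}

At $z=x_l$ only the sets with $l\notin S$ survive in \eqref{T}, and $f(x_i-x_l)[x_l-x_i]=[x_l-x_i-\gamma]$.
At $z=x_l+\gamma$ only the sets with $l\in S$ survive, and $f(x_l-x_j)[x_l-x_j]=[x_l-x_j+\gamma]$. Therefore, for $0\le k\le L-1$,
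\begin{equation}\label{val}
T_k(x_l)=\alpha_l\,\Pi(x_l-\gamma)\,g_{k,l},\qquad T_{k+1}(x_l+\gamma)=\beta_l\,\Pi(x_l+\gamma)\,g_{k,l}.
\end{equation}
Thus one vector $g_k$ determines two consecutive functions. Indeed, set
\begin{equation}
A_l\coloneqq\frac{\alpha_l\,\Pi(x_l-\gamma)}{\prod_{j\ne l}[x_l-x_j]},\qquad
D_l\coloneqq\frac{\beta_l\,\Pi(x_l+\gamma)}{\prod_{j\ne l}[x_l-x_j]},
\end{equation}
and apply \eqref{Int} first with the nodes $x_l$ and then with the nodes $x_l+\gamma$. This gives
\begin{align}
T_k(z)&=\Pi(z)\sum_{l=1}^L\phi_{(k-L)\gamma}(z-x_l)\,A_l\,g_{k,l}, && 0\le k\le L-1,\label{eqA}\\
T_k(z)&=\Pi(z-\gamma)\sum_{l=1}^L\phi_{k\gamma}(z-x_l-\gamma)\,D_l\,g_{k-1,l}, && 1\le k\le L.\label{eqD}
\end{align}
These relations are close relatives of the equations of types A and D in \cite{G13,G16}, with the integer $k$ taking the place of the dynamical parameter.

Next define $L\times L$ matrices by
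\begin{equation}\label{AD}
(\mathcal A_k)_{i,l}\coloneqq\phi_{(k-L)\gamma}(x_i-x_l+\gamma)\,A_l,\qquad
(\mathcal D_k)_{i,l}\coloneqq\phi_{k\gamma}(x_i-x_l-\gamma)\,D_l .
\end{equation}
Put $z=x_i+\gamma$ in \eqref{eqA} and $z=x_i$ in \eqref{eqD}. By \eqref{val} we get
$\mathcal A_kg_k=\beta g_{k-1}$ and $\mathcal D_kg_{k-1}=\alpha g_k$ for $1\le k\le L-1$. Moreover
$\alpha g_0=(\det\alpha)\mathbf 1$, where $\mathbf 1\coloneqq(1,\dots,1)^{T}$. Since $\alpha$ and $\beta$ commute, every second vector can be eliminated
without multiplying two full matrices:
\begin{equation}\label{rec}
\alpha\mathcal A_1\,g_1=(\det\alpha)\,\beta\mathbf 1,\qquad
\alpha\mathcal A_{k+1}\,g_{k+1}=\beta\mathcal D_k\,g_{k-1}\quad(1\le k\le L-2).
\end{equation}
The matrices on the left have factorized determinants. By \eqref{Frob} and the identity $\prod_{i,j}[x_i-x_j-\gamma]=(-1)^L\prod_{i,j}[x_i-x_j+\gamma]$,
\begin{equation}\label{detA}
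\det\mathcal A_k=\frac{[k\gamma]}{[(k-L)\gamma]}\,\frac{\prod_{i\ne j}[x_i-x_j]}{\prod_{i,j}[x_i-x_j+\gamma]}\prod_{l}A_l
=(-1)^{L-1}\frac{[k\gamma]}{[(L-k)\gamma]}\det\alpha .
\end{equation}

\section{Determinant representations}\label{DR}

Choose $\kappa=-\tau-\gamma$ in \eqref{ZH}. Then
\begin{equation}\label{ck}
c_k=(-1)^k\frac{[\theta]\,[(L-k)\gamma]\,[\tau-\sigma-(k-1)\gamma]}{[\tau+\gamma]\,[\sigma+L\gamma]\,[\theta-k\gamma]},
\end{equation}
and in particular $c_L=0$. With $r\coloneqq\lfloor L/2\rfloor$ we therefore have $Z=\sum_{k=0}^{2r}c_kH_k$. The first term contains
$H_0=\Pi(x_0-\gamma)\det\alpha$. The others come in pairs: at $z=x_0$, relations \eqref{eqA} and \eqref{eqD} give
$c_{2s-1}H_{2s-1}+c_{2s}H_{2s}=\mathcal R_s\,g_{2s-1}$ for $1\le s\le r$, where $\mathcal R_s$ is the row vector
\begin{equation}\label{R}
(\mathcal R_s)_l\coloneqq c_{2s-1}\,\Pi(x_0)\,\phi_{(2s-1-L)\gamma}(x_0-x_l)\,A_l+c_{2s}\,\Pi(x_0-\gamma)\,\phi_{2s\gamma}(x_0-x_l-\gamma)\,D_l .
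\end{equation}

A linear recursion is turned into a determinant by a standard bordering device (compare \cite{Val}). Let
\begin{equation}\label{Om}
\Omega\coloneqq\begin{pmatrix}
c_0\Pi(x_0-\gamma)&\mathcal R_1&\mathcal R_2&\cdots&\mathcal R_r\\
-\beta\mathbf 1&\alpha\mathcal A_1&&&\\
&-\beta\mathcal D_2&\alpha\mathcal A_3&&\\
&&\ddots&\ddots&\\
&&&-\beta\mathcal D_{2r-2}&\alpha\mathcal A_{2r-1}
\end{pmatrix},
\end{equation}
with zeros in the empty positions. By the previous paragraph and \eqref{rec}, $\Omega$ maps the column
$(\det\alpha,g_1,g_3,\dots,g_{2r-1})$ to $(Z,0,\dots,0)$. Multiplying by the first row of the adjugate of $\Omega$ gives
$\det\alpha\,\det\Omega=Z\prod_{s=1}^r\det(\alpha\mathcal A_{2s-1})$. We insert \eqref{detA} and arrive at our main formula.

\emph{For every $L\ge1$ and generic $x_0$, the partition function \eqref{PF} equals}
\begin{equation}\label{Z}
Z=(-1)^{r(L-1)}\prod_{s=1}^r\frac{[(L+1-2s)\gamma]}{[(2s-1)\gamma]}
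\left(\frac{\prod_{i}[x_0-x_i-\gamma]}{\prod_{i,j}[x_i-\mu_j+\gamma]}\right)^{2r-1}\det\Omega ,
\end{equation}
\emph{where $\Omega$ is the matrix \eqref{Om}, of dimension $L\lfloor L/2\rfloor+1$.}

Every non-zero entry below the first row is a ratio of products of theta functions, and every entry of the first row is a sum of at most two
such ratios. No factor $[\mu_i-\mu_j]$ occurs, so the inhomogeneities may be set equal.

For even $L$ one more block can be dropped. Take $\kappa=-\tau-2\gamma$, so that $c_{L-1}=0$ in \eqref{ZH}. Take $r=L/2-1$, and add
$c_LH_L/\det\alpha=c_L\prod_jd(x_j)/\alpha_j$ to the corner entry of $\Omega$. The derivation and formula \eqref{Z} are unchanged.
Hence dimension at most $L(L-1)/2+1$ is attained for all $L$. For $L=2,3,4,5,6$ the resulting dimensions are $1,4,5,11,13$,
against $5,9,14,20,27$ in \cite{G16}.

If one accepts a quotient of determinants, dimension $L$ can be reached. Let $\kappa$ be free again and consider the Lax matrix of Ruijsenaars \cite{Rui},
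\begin{equation}\label{M}
M_{i,j}\coloneqq\phi_{\sigma+\kappa}(x_i-x_j+\gamma)\,\frac{d(x_j)}{a(x_j)}\,\frac{\Pi(x_j+\gamma)}{\prod_{l\ne j}[x_j-x_l]} .
\end{equation}
By \eqref{Frob}, the sum of its principal minors of size $k$ is $e_k=[\sigma+\kappa+k\gamma]H_k/([\sigma+\kappa]H_0)$. Thus \eqref{ZH} reads
\begin{equation}
Z=\frac{H_0}{\phi_\theta(\sigma+\kappa)}\sum_{k=0}^L(-1)^kb_ke_k .
\end{equation}

We pass to the classical Krylov basis $K\coloneqq(\mathbf 1,M\mathbf 1,\dots,M^{L-1}\mathbf 1)$. This matrix is generically invertible. Indeed, for
$\mu_j=x_j+\gamma\xi_j$ and $\gamma\to0$, the matrix $M$ tends to $\operatorname{diag}(\xi_j/(\xi_j-1))$ and $K$ tends to a Vandermonde matrix.
By the Cayley--Hamilton theorem, $K^{-1}MK$ is the companion matrix of $\sum_k(-1)^ke_ks^{L-k}$. For any
$\rho=\operatorname{diag}(\rho_1,\dots,\rho_L)$, expansion along the last column then gives
\begin{equation}
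\det(\rho-K^{-1}MK)=\sum_{k=0}^L(-1)^ke_k\,\rho_1\cdots\rho_{L-k}.
\end{equation}
The choice $\rho_j=b_{L-j}/b_{L-j+1}$ makes $\rho_1\cdots\rho_{L-k}=b_k/b_L$. \emph{Consequently $Z$ is the $L\times L$ determinant}
\begin{equation}\label{ZL}
Z=\frac{\phi_\kappa(\tau+\gamma)}{\phi_\theta(\sigma+\kappa)}\prod_{i,j=1}^L[x_i-\mu_j+\gamma]\;\det\big(K\rho K^{-1}-M\big),
\qquad \rho_j=\frac{\phi_\kappa(\tau+(j+1)\gamma)}{\phi_\kappa(\tau+j\gamma)} .
\end{equation}
The determinant equals $\det(K\rho-MK)/\det K$, and $\tau$ enters it only through $\rho$. In the six-vertex limit $p\to0$, $\tau\to\infty$ we have
$\rho\to1$, so $K$ drops out. What remains is $\det(1-M)$, a known form of Izergin's determinant (compare \cite{GZZ,MO}). For finite $\tau$ the
price of the small dimension is that $K$ involves high powers of $M$. We show next that some such price must be paid.

\section{Minimal dimension}\label{MD}

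Any function is a $1\times1$ determinant, so a lower bound has to restrict the entries. Fix $x_1,\dots,x_L$, $\tau$, $\gamma$, $\sigma$ and $\mu_1$.
Let $V$ be the space of theta functions of order $L$ and norm $\sum_jx_j-\sigma$ that vanish at $\mu_1$. Its elements are the multiples of the
possible vacuum eigenvalues $d$. Formula \eqref{ZH}, with $a(z)=d(z+\gamma)$, makes $Z$ a homogeneous polynomial of degree $L$ on $V$.

By a \emph{representation of degree $\delta$} we mean a square matrix of polynomials of degree at most $\delta$ on $V$ whose determinant is not
identically zero and vanishes wherever $Z$ does. The coefficients may depend in any way on the fixed parameters. This covers every formula in
which $Z$ is such a determinant divided by an arbitrary polynomial.

The matrix \eqref{Om} is a representation of degree $2$ for $L\ge2$, because Sec.~\ref{FR} treats $a(x_j)$ and $d(x_j)$ as arbitrary numbers.
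So is the matrix of \cite{G16}, once denominators are cleared row by row and the diagonal entries $d(x_1),\dots,d(x_L)$ are appended.
For the six-vertex model, $(1-M)\operatorname{diag}(a(x_j))$ has degree $1$ and dimension $L$.

We shall count points where the hypersurface $Z=0$ is tangent to prescribed directions. The method of bounding such counts for a determinant
through its left and right kernel vectors is taken from Sheshadri's work on power sums \cite{She}; see also \cite{KV}. Here we adapt it to
allow denominators and prove that $Z$ has very many tangencies.

Let $F$ be a holomorphic function on an open subset of $V$. A \emph{frame} consists of an affine map $\iota\colon\C^m\to V$ and
vectors $v_1,\dots,v_{m-1}\in V$. A \emph{contact point} of $F$ is a solution $y\in\C^m$, with non-zero Jacobian, of
\begin{equation}\label{contact}
F(\iota(y))=(\partial_{v_1}F)(\iota(y))=\dots=(\partial_{v_{m-1}}F)(\iota(y))=0 .
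\end{equation}
At the image of a contact point we have $dF\ne0$. Contact points do not change when $F$ is multiplied by a unit, that is, by a holomorphic function that does not vanish near the point.
By the implicit function theorem they persist, and move holomorphically, under small changes of $F$ and of the frame.

\subsection{Contact points of the partition function}

Let $L\ge3$ and $m\coloneqq\lfloor(L-1)/2\rfloor$. With $\nu\coloneqq x_1+x_2-\sigma-\mu_1$, define elements of $V$ by
\begin{equation}
d_*(z)\coloneqq[z-\mu_1][z-\nu]\prod_{j=3}^L[z-x_j],\qquad
d_i(z)\coloneqq C_i\,d_*(z)\frac{[z][z-\nu-x_i]}{[z-\nu][z-x_i]}\quad(3\le i\le L).
\end{equation}
The constant $C_i$ is fixed by $d_i(x_i)=-d_*'(x_i)$. Note that $d_i(x_j)=0$ for $j\ge3$, $j\ne i$.

Put $d=d_*+\gamma\sum_{i\ge3}\xi_id_i$, choose $\tau$ so that $\theta=-\gamma$, and let $\gamma\to0$ with $\kappa$ fixed. For $i\ge3$ we have
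\begin{equation}
d(x_i)=-\gamma\,d_*'(x_i)\,\xi_i,\qquad a(x_i)=\gamma\,d_*'(x_i)\,(1-\xi_i)+O(\gamma^2).
\end{equation}
For $i=1,2$ both $a(x_i)$ and $d(x_i)$ tend to $d_*(x_i)\neq0$. Furthermore $f(x_i-x_j)\to1$ and
$c_k\to(-1)^k/(k+1)=\int_0^1(t-1)^k\,dt$. The sum over $S$ in \eqref{ZH}--\eqref{H} then factorizes under the integral sign. Up to a non-zero constant, the polynomial $\gamma^{2-L}Z$ in the $\xi_i$ tends to
\begin{equation}\label{F0}
F_0(\xi)\coloneqq\int_0^1t^2\prod_{i=3}^L(1-t\xi_i)\,dt .
\end{equation}

Since $2m-1\le L-2$, we can choose the following frame. We let $m$ of the $\xi_i$ be the coordinates $y_1,\dots,y_m$. We fix $m-1$ others at distinct non-zero values
$z_1,\dots,z_{m-1}$, and take for $v_1,\dots,v_{m-1}$ their coordinate directions. Any remaining $\xi_i$ is set to zero. Write
$P(t)=\prod_j(1-ty_j)$ and $Q(t)=\prod_i(1-tz_i)$. For $F_0$, the system \eqref{contact} says that $P$ is orthogonal to $Q$ and to each $tQ/(1-tz_i)$
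with respect to the measure $t^2dt$ on $[0,1]$. These $m$ polynomials form a basis of the polynomials of degree less than $m$, as one sees by evaluating at $t=0$ and $t=1/z_i$.
Hence \eqref{contact} is linearly equivalent to
\begin{equation}\label{orth}
\int_0^1t^{j+2}P(t)\,dt=0,\qquad 0\le j\le m-1 .
\end{equation}

The orthogonal polynomial of degree $m$ for a positive weight on $[0,1]$ has $m$ simple zeros in $(0,1)$. Each of the $m!$ orderings of their
reciprocals is therefore a solution $y$. The equations \eqref{orth} are affine in the coefficients of $t,\dots,t^m$ in $P$, and their linear part
is the Gram matrix of $1,\dots,t^{m-1}$ for the measure $t^3dt$, which is invertible. The map from $y$ to these coefficients has non-zero Jacobian when the
$y_j$ are distinct. So $F_0$ has $m!$ contact points, and so does $Z$ for small $\gamma\ne0$ and $\theta=-\gamma$.

This extends to generic parameters. Among systems of $m$ polynomial equations of degree at most $L$, those with at least $m!$ solutions of non-zero Jacobian
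form a set that is both constructible and open, hence Zariski open. The coefficients of our system are meromorphic in the fixed parameters.
Thus $Z$ has at least $m!$ contact points for all parameters outside a proper analytic subset.

\subsection{Contact points of a determinant}

Let $\Xi$ be a representation of degree $\delta$ and dimension $N$, and put $\Delta\coloneqq\det\Xi$. The polynomial $\Delta$ may have repeated factors and factors unrelated to $Z$.
We first perturb $\Xi$ so that its determinant inherits the contact points of $Z$.

Since $\det\Xi^{-1}=1/\Delta$, some entry of $\Xi^{-1}$ has a pole along each component of $Z=0$. For generic constant vectors $\mathsf a,\mathsf b$, the rational function
\begin{equation}
h\coloneqq\big(\mathsf b^T\Xi^{-1}\mathsf a\big)^{-1}=\Delta/\Delta_1,\qquad \Delta_1\coloneqq\mathsf b^T\operatorname{adj}(\Xi)\,\mathsf a,
\end{equation}
therefore vanishes along every such component. Let $\Sigma$ be the set of points of $Z=0$ that lie on two different components of $\Delta\Delta_1=0$.
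It is a nowhere dense algebraic subset of the hypersurface $Z=0$.

We may assume that none of our $m!$ contact points is mapped into $\Sigma$. To see this, follow one contact point $y$ as the frame varies in a small ball.
Its image $\iota(y)$ reaches every nearby point of the hypersurface, because we can translate $\iota$ to that point and tilt the $v_i$ into the tangent space there.
So the frames with $\iota(y)\in\Sigma$ form a proper analytic subset of the ball, and finitely many such subsets do not cover it.

Near each $\iota(y)$, both $\Delta$ and $h$ are now units times positive powers of $Z$. Locally we can thus write $h=G^q$, where $q\geq1$ and $G$ is a unit times $Z$.
The matrix $\Xi_\varepsilon\coloneqq\Xi-\varepsilon\,\mathsf a\mathsf b^T$ satisfies
\begin{equation}
\det\Xi_\varepsilon=\Delta-\varepsilon\Delta_1=(\Delta/h)\,(G^q-\varepsilon).
\end{equation}
Take $\varepsilon\ne0$ small and $\eta^q=\varepsilon$. Then $G-\eta$ has a contact point close to $y$. There $G\neq0$, so $\det\Xi_\varepsilon$ is a unit times $G-\eta$.
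Hence $\det\Xi_\varepsilon$ has at least $m!$ contact points.

At each of them the differential of $\det\Xi_\varepsilon$ is non-zero, so $\Xi_\varepsilon$ has rank $N-1$. Choose a constant $N\times(N-1)$ matrix $B$ such that
$\Xi_\varepsilon B$ has rank $N-1$ at all these points, and consider the equations
\begin{equation}\label{kernel}
\Xi_\varepsilon u=0,\qquad w^T\Xi_\varepsilon B=0,\qquad w^T(\partial_{v_i}\Xi_\varepsilon)\,u=0\quad(1\le i\le m-1).
\end{equation}
The matrices are evaluated at $\iota(y)$ and homogenized to degree $\delta$ in $y$. This gives $2N+m-2$ equations for $(y,u,w)$ in
$\mathbb P^m\times\mathbb P^{N-1}\times\mathbb P^{N-1}$.

Each contact point, together with its right and left kernel vectors, is an isolated solution of \eqref{kernel}. Indeed, at any nearby solution $\Xi_\varepsilon$ is singular while
$\Xi_\varepsilon B$ has rank $N-1$. The two matrices then have the same image, so $w^T\Xi_\varepsilon=0$ and $\operatorname{adj}\Xi_\varepsilon$ is a non-zero multiple of $uw^T$.
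By Jacobi's formula the last equations in \eqref{kernel} say that $\partial_{v_i}\det\Xi_\varepsilon=0$. Hence $y$ is the contact point itself, and $u$ and $w$ are determined.

The multihomogeneous B\'ezout theorem \cite{MS} bounds the number of isolated solutions of \eqref{kernel} by the coefficient of $t^ms_1^{N-1}s_2^{N-1}$ in
$(\delta t+s_1)^N(\delta t+s_2)^{N-1}(\delta t+s_1+s_2)^{m-1}$. This is at most the coefficient of $t^m$ in $(1+\delta t)^{2N-1}(2+\delta t)^{m-1}$, and hence at most the
coefficient of $t^m$ in $2^m\exp(\delta t(2N+m/2))$. We conclude that
\begin{equation}
m!\le\frac{\delta^m(4N+m)^m}{m!}.
\end{equation}
The inequality $m!\ge(m/e)^m$ now gives the announced bound.

\emph{For $L\geq3$ and generic parameters, every representation of $Z$ of degree $\delta$ has dimension}
\begin{equation}\label{LB}
N\ \ge\ \frac{m^2}{4e^2\delta}-\frac m4,\qquad m=\Big\lfloor\frac{L-1}2\Big\rfloor .
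\end{equation}
Together with \eqref{Z}, this shows that for each fixed $\delta\ge2$ the minimal dimension is of exact order $L^2$. It also shows that
dimension $O(L)$ forces the degree of the entries to grow at least linearly in $L$.

\section{Sums of Izergin-type determinants}\label{IS}

One can keep both the dimension $L$ and simple entries by using several determinants. Rosengren observed that each geometric progression in an expansion of the
sequence $b_k$ contributes one determinant to \eqref{Ros}. For generic $\gamma$ he used an infinite expansion \cite{Ros}, and interpolation at arbitrary nodes would give $L+1$ terms.
We use Gaussian quadrature instead, combined with a special value of $\kappa$.

Let $n\coloneqq\lceil L/2\rceil$ and put
\begin{equation}\label{pi}
\kappa=(n+1)(n\gamma-\theta),\qquad \pi(s)\coloneqq\sum_{j=0}^n\pi_js^j,\qquad
\pi_j\coloneqq\frac{\prod_{i=0}^n[(i+j)\gamma-\theta]}{\prod_{0\le i\le n,\,i\ne j}[(j-i)\gamma]} .
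\end{equation}
Apply \eqref{Int} to $T(z)=\prod_{i=0}^n[z-\theta+i\gamma]$ with the nodes $0,\gamma,\dots,n\gamma$. The parameter $u$ is then exactly $\kappa$, and setting $z=\theta-i\gamma$ gives
\begin{equation}\label{brec}
\sum_{j=0}^n\pi_j\,b_{i+j}=0,\qquad 0\le i\le n .
\end{equation}

The zeros $s_1,\dots,s_n$ of $\pi$ are generically distinct. Indeed, for $\theta=-\gamma\to0$ the polynomial $\pi(s)/\gamma$ tends to a non-zero multiple of
$(d/ds)^{n+1}\big(s^{n+1}(1-s)^n\big)$, which has $n$ simple zeros by Rolle's theorem. We may therefore define $\lambda_1,\dots,\lambda_n$ by
$\sum_l\lambda_ls_l^k=b_k$ for $0\le k<n$. By \eqref{brec} this equality extends to all $k\le2n$, and in particular to all $k\le L$.
Inserting it in \eqref{Ros} and using linearity in the rows, \emph{we obtain}
\begin{equation}\label{ZS}
Z=\frac{[\theta][\kappa]}{[\sigma+\kappa+\theta]}\frac{\prod_i a(x_i)d(x_i)}{\prod_{i<j}[x_i-x_j][\mu_j-\mu_i]}
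\sum_{l=1}^{\lceil L/2\rceil}\lambda_l\det_{1\le i,j\le L}\Big(\phi_\kappa(x_i-\mu_j)-s_l\,\phi_\kappa(x_i-\mu_j+\gamma)\Big).
\end{equation}
The numbers $\kappa$, $s_l$ and $\lambda_l$ do not depend on the $x_i$ or the $\mu_j$.

To see that no shorter sum exists, let $\kappa$ be any number with $[\kappa]\ne0$ and consider the entire function
\begin{equation}
\Phi(x_1,\dots,x_L)\coloneqq[\sigma+\kappa+\theta]\prod_{i<j}[x_i-x_j]\;Z .
\end{equation}
We say that a determinant is of \emph{Izergin type} if it has the form $\det_{1\le i,j\le L}\chi_j(x_i)$, with arbitrary meromorphic functions $\chi_j$ of one variable.
Suppose that $\Phi$ is a sum of $n'$ such determinants. Regard $\Phi$ as a kernel between the first $r=\lfloor L/2\rfloor$ variables and the last $n$.
By Laplace expansion and continuity, every matrix of values of this kernel has rank at most $n'\binom Lr$.

We now exhibit a matrix of values of large rank. Its rows are labeled by pairs $(I,i)$ with $I\subseteq\{1,\dots,L\}$, $|I|=r$ and $0\le i\le r$.
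In such a row the first $r$ variables are the $\mu_l$ with $l\in I$, the first $i$ of them being lowered by $\gamma$. The columns $(J,j)$, with $|J|=n$ and $0\le j\le n$,
fix the last $n$ variables in the same way.

Among the $2L$ points $\mu_k$ and $\mu_k-\gamma$, the function $a(x)d(x)\phi_\kappa(x-\mu_l+\epsilon\gamma)$ is non-zero exactly at $\mu_l-\epsilon\gamma$.
By \eqref{Ros}, an entry of our matrix therefore vanishes unless $J$ is the complement of $I$. In that case it equals $b_{i+j}$ up to non-zero row and column factors.
So the rank is $\binom Lr$ times the rank of the matrix $(b_{i+j})$ with $0\le i\le r$ and $0\le j\le n$.

Take the rows $0,\dots,n-1$ of the latter matrix, with either the columns $0,\dots,n-1$ or the columns $1,\dots,n$. By \eqref{Frob} these two minors are non-zero multiples of
$[\kappa+n\theta-n(n-1)\gamma]$ and $[\kappa+n\theta-n^2\gamma]$. They cannot both vanish, since $[n\gamma]\ne0$. Hence $n'\ge n$.

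\emph{For generic $\tau$, $\gamma$, $\mu_j$ and every $\kappa$ with $[\kappa]\neq0$, the function $\Phi$ is not a sum of fewer than $\lceil L/2\rceil$ determinants of Izergin type.}
With this prefactor, one such determinant is thus possible precisely when $L\le2$.

\section{Concluding remarks}

Formula \eqref{Z} expresses the domain-wall partition function of the elliptic \textsc{sos} model through one determinant and an explicit product.
No second determinant is needed because the system \eqref{rec} is block triangular with Frobenius blocks. The dimension still grows like $L^2/2$, as in \cite{G16},
and \eqref{LB} shows that only the constant can be improved at bounded degree. This separates the model from its six-vertex limit, where degree one and
dimension $L$ suffice.

We have not determined the best constant, and \eqref{LB} says nothing about matrices whose entries are not polynomials in the vacuum eigenvalues.
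For the thermodynamic limit, \eqref{ZS} may be the most convenient of our formulae. Its entries depend only on $x_i-\mu_j$, so the usual confluent limit \cite{KZ}
turns the fully homogeneous partition function into a sum of $\lceil L/2\rceil$ Hankel determinants.

\appendix
\section{Numerical checks}

The signs and normalization in \eqref{Z} can be tested in exact arithmetic in the rational degeneration $[x]=x$. Take $\gamma=\tau=1$, $x_0=\mu_j=0$ and $x_j=2j-1$ for $1\le j\le L$.
For $L=2$ and $L=3$ the matrix \eqref{Om} is, respectively,
\begin{equation}
\begin{pmatrix}-\frac83&-6&-\frac83\\1&0&8\\3&8&0\end{pmatrix},\qquad
\begin{pmatrix}42&\frac{1125}8&\frac{595}8&-\frac{2805}8\\1&-15&72&45\\9&20&-96&324\\25&81&72&-243\end{pmatrix}.
\end{equation}
The determinants are $16/3$ and $52416$, and the prefactors in \eqref{Z} are $-1/8$ and $-1/1152$. This gives $Z=-2/3$ and $Z=-91/2$.
In the definition \eqref{PF}, one configuration has non-zero weight for $L=2$, namely $-2/3$. For $L=3$ there are two, with weights $125/2$ and $-108$.
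The values agree in both cases.

\end{document}
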